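\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The Businaro--Gallone point in the liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study volume-constrained critical points of
\[
\mathcal E(\Omega)={\rm Per}(\Omega)+\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|},
\qquad \Omega\subset\R^3 .
\]
In 1955 Businaro and Gallone predicted that the Bohr--Wheeler fission shapes,
which bifurcate from the ball of volume $10$, become unstable against mass
asymmetry at some point of their branch. We prove this prediction. At the
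transition point asymmetric equilibria bifurcate, except in one degenerate
situation. We also show that the branch can fail to approach volume zero only
if its number of asymmetric instabilities tends to infinity, and that it ends
at the double sphere if this number remains one.
\end{abstract}

\maketitle

\section{Introduction}

In Gamow's model \cite{Gamow} a nucleus is a set $\Omega\subset\R^3$ of
prescribed volume $V$, with energy
\[
\mathcal E(\Omega)={\rm Per}(\Omega)+\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|}.
\]
We call a smooth bounded domain an \emph{equilibrium} if it is a critical point
of $\mathcal E$ at fixed volume. This means that, for some $\lambda\in\R$,
\begin{equation}\label{EL}
H+v=\lambda\quad\text{on }\Sigma=\partial\Omega,
\qquad v(x)=\int_\Omega\frac{dy}{|x-y|},
\end{equation}
where $H$ is the sum of the principal curvatures. The second variation of
$\mathcal E-\lambda|\Omega|$ in the normal direction $\varphi\nu$ is
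(see \cite{CS})
\begin{equation}\label{Q}
Q(\varphi)=\int_\Sigma\bigl(|\nabla\varphi|^2-|A|^2\varphi^2\bigr)
+\int_\Sigma\partial_\nu v\,\varphi^2
+\iint_{\Sigma\times\Sigma}\frac{\varphi(x)\varphi(y)}{|x-y|}.
\end{equation}
The elements of its kernel are the \emph{Jacobi fields}. They include the
translations $\nu_1,\nu_2,\nu_3$.

Chodosh and Gianocca \cite{CG} have determined the global minimizers: they are
balls up to $V\approx3.51$ and do not exist for larger volumes. Fission,
however, is governed by saddle points. Bohr and Wheeler \cite{BW} described a
family of them which leaves the ball at $V=10$ and should end at two tangent
balls as $V\to0$. Frank \cite{Frank} constructed this family near $V=10$, and
further bifurcations from the ball were obtained by De Regibus, Grossi and
Musso \cite{DGM}. For $V$ near zero, del Pino, Frank and Musso \cite{dPFM}
constructed the expected double sphere by gluing.

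The Bohr--Wheeler shapes are axially symmetric and \emph{even}, that is,
invariant under $x_3\mapsto-x_3$. Such a shape can be the transition state of
fission only if it resists the transfer of mass from one half to the other.
Businaro and Gallone \cite{BG} predicted that this resistance is lost along the
branch. Computations place the transition at $V\approx3.96$ and show
pear-shaped equilibria branching off there \cite{CSw,Nix,XuDu}. This
\emph{Businaro--Gallone point} is the classical dividing line between heavy
nuclei, which have a symmetric fission barrier, and light ones, which do not.
It is described as an expected phenomenon in \cite{Frank} and \cite{dPFM}. It
lies far from both perturbative regimes, and we know of no earlier proof that
it exists.

In this paper we give such a proof. For an even, axially symmetric
equilibrium, let $j(\Omega)$ be its \emph{odd index}: the largest dimension of
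a space of axially symmetric functions, odd in $x_3$, on which $Q$ is negative
definite. Odd functions have mean zero, so they respect the volume constraint.
We call
\begin{equation}\label{profile}
\Omega=\{x_1^2+x_2^2<R(x_3),\ |x_3|<a\}
\end{equation}
a \emph{spindle} if $R\in C^2[-a,a]$ is positive in $(-a,a)$, has simple zeros
at $\pm a$, and satisfies $R''>-2$ on $[-a,a]$. Balls correspond to
$R''\equiv-2$. A spindle is a union of balls centered on the axis, and it may
have any number of necks.

\begin{theorem}[Main Theorem]\label{thm:main}
The prolate branch of \cite{Frank} extends to a continuous curve
$(\Omega_s)_{s\ge0}$ of equilibria, where $\Omega_0$ is the ball of volume
$10$ and $\Omega_s$ is an even spindle for $s>0$, with the following
properties.
\begin{enumerate}
\item There are $s_*\in(0,\infty)$ and $\eta>0$ such that
\[
j(\Omega_s)=0\quad\text{for }0\le s\le s_*,\qquad
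j(\Omega_s)\ge1\quad\text{for }s_*<s<s_*+\eta .
\]
Moreover, $j(\Omega_s)\ge1$ for all sufficiently large $s$.

\item For $s\le s_*$, the index plus the nullity of $Q$ on even, axially
symmetric functions is at most one. For every $s>0$, $Q$ is nonnegative on the
bending modes $f(x_3)\nu_1$ and $f(x_3)\nu_2$, and vanishes there only on
infinitesimal rigid motions.

\item The set $\Omega_{s_*}$ is a smooth limit of axially symmetric equilibria
which have no plane of symmetry orthogonal to the axis, unless it has a nonzero
even, axially symmetric Jacobi field of mean zero. In this exceptional case
$Q\ge0$ on all axially symmetric functions on $\partial\Omega_{s_*}$.

\item If $s_n\to\infty$ and $j(\Omega_{s_n})$ is bounded, then
$|\Omega_{s_n}|\to0$. If $j(\Omega_s)\le1$ for all large $s$, then
$V=|\Omega_s|\to0$ and, after rescaling, $\Omega_s$ converges to two equal
tangent balls. In that case the neck is asymptotically a catenoid, and the
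ratio of its radius to that of the lobes is $(1+o(1))V/12$.
\end{enumerate}
\end{theorem}

Part (1) is the prediction of Businaro and Gallone. By part (3), pear-shaped
equilibria bifurcate whenever $\Omega_{s_*}$ still has its unstable fission
mode, as all computations indicate. Part (4) reduces the conjecture of Bohr and
Wheeler to a linear statement, the absence of a second asymmetric instability.
The constant $12$ agrees with the one found in \cite{dPFM}.

We stress what is not proved. We do not exclude that $j(\Omega_s)\to\infty$, so
we do not show unconditionally that the curve reaches the double sphere. We do
not exclude the exceptional case in (3), nor do we compute $|\Omega_{s_*}|$.
Azimuthal modes of order two and higher are not considered.

The heart of the proof is the following result. It shows that the odd index
alone controls the geometry, with no hypothesis on volume, energy or diameter.
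An \emph{$N$-chain} is a union of $N$ equal balls centered on the axis, each
tangent to the next.

\begin{theorem}\label{thm:compact}
Let $\Omega_n$ be equilibria which are even spindles, with $j(\Omega_n)\le k$.
Then, along a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] $\Omega_n$ converges smoothly to an equilibrium of positive volume.
\item[(b)] $|\Omega_n|\to0$ and, after rescaling, $\Omega_n$ converges in the
Hausdorff distance to an $N$-chain with $2\le N\le k+1$.
\end{enumerate}
\end{theorem}

For $k=0$ the second alternative is impossible. Thus the even spindles which
are stable against mass asymmetry form a precompact family, and a global branch
has to leave it. The closest earlier result that we know is due to Julin
\cite{Julin}: stable equilibria of small volume and bounded isoperimetric ratio
are balls.

There are two main obstacles. The first is that the equation is nonlocal and
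the Coulomb term has the wrong sign for the maximum principle. We apply the
rotation invariance of the potential at each boundary point, about the point
where the normal meets the axis. This turns \eqref{EL} into an integral
equation for $1+R''/2$ with a strictly positive kernel, much like Nekrasov's
equation for water waves. The analytic bifurcation theory in cones of Dancer
\cite{Dancer} and Buffoni and Toland \cite{BT} then applies.

The second obstacle is that the branch could degenerate by growing very long or
by pinching. Here the positive kernel is used again. It implies stability under
bending, and this forces a long drop to be thin on average. Thin portions are
subject to the Plateau--Rayleigh instability, and each of them adds one to the
odd index. Finally, the same kernel bounds the radius of every neck from below.

\subsection{Scheme of the proof}
Section~\ref{sec:red} derives the integral equation, and
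Section~\ref{sec:branch} constructs the curve. Section~\ref{sec:lin} contains
three estimates for the second variation. Theorem~\ref{thm:compact} is proved
in Section~\ref{sec:comp} and Theorem~\ref{thm:main} in Section~\ref{sec:BG}.
The analyticity of the integral operator is checked in the appendix.

\subsection{Notation}
We write $z=x_3$, and $\theta$ is the azimuthal angle. It is convenient to
allow a coupling constant $\gamma>0$ and to consider
\begin{equation}\label{ELg}
H+\gamma v=\lambda\quad\text{on }\Sigma .
\end{equation}
The last two terms of \eqref{Q} are then multiplied by $\gamma$. Dilation by
$\gamma^{1/3}$ transforms a solution of \eqref{ELg} into an equilibrium of
volume $\gamma|\Omega|$ with the same odd index. We may therefore normalize
either $\gamma=1$ or $a=1$. The letters $c,C$ denote positive constants which
may change from line to line.

\section{Reduction to an equation with positive kernel}\label{sec:red}

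\subsection{Some geometric quantities}
Let $\Omega$ be given by \eqref{profile}, where $R\in C^2[-a,a]$ is positive
inside and has simple zeros at $\pm a$. Set
\[
r=\sqrt R,\qquad \zeta=z+\tfrac12R',\qquad u=\zeta'=1+\tfrac12R'',\qquad
\rho=\bigl(R+\tfrac14R'^2\bigr)^{1/2}.
\]
Thus $\Omega$ is a spindle exactly when $u>0$. In the parametrization
$X(z,\theta)=(r\cos\theta,r\sin\theta,z)$ we have
\[
\nu=\frac{(x_1,x_2,z-\zeta)}{\rho},\qquad d\sigma=\rho\,dz\,d\theta,\qquad
|\nabla f(z)|^2=\frac R{\rho^2}f'^2 .
\]
The principal curvatures are $1/\rho$ and $1/\rho-Ru/\rho^3$. Since
$\rho\rho'=\frac12R'u$, it follows that
\begin{equation}\label{W}
H=\frac2\rho-\frac{Ru}{\rho^3},\qquad
\Bigl(\frac{2R}\rho\Bigr)'=R'H,\qquad
W:=\frac{R^2u}{\rho^3}=\frac{2R}\rho-RH .
\end{equation}
For a spindle, $R+z^2$ is convex with derivative $2\zeta$. Hence
\begin{equation}\label{ball}
R(t)\ge\rho(z)^2-(t-\zeta(z))^2\qquad\text{for }z,t\in[-a,a].
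\end{equation}
In other words, $\Omega$ contains the ball of radius $\rho(z)$ which is tangent
to $\Sigma$ along the parallel at height $z$. In particular
$\rho\le M:=\max r$, and
\begin{equation}\label{smallball}
\rho(z)\ge\ve\quad\Longrightarrow\quad
\Omega\cap\{|x_3-z|\le2\ve\}\ \text{contains a ball of radius }\ve .
\end{equation}
The integral of $|x-y|^{-2}$ over an infinite cylinder of radius $M$ is at most
$2\pi^2M$. Therefore
\begin{equation}\label{field}
|\nabla v|\le2\pi^2M .
\end{equation}

\subsection{The Coulomb term}
Put $D=|X(z,0)-X(t,\theta)|$ and define
\begin{equation}\label{K}
K(z,t)=r(z)r(t)\int_0^{2\pi}\frac{\cos\theta}{D}\,d\theta
=R(z)R(t)\int_0^{2\pi}\frac{\sin^2\theta}{D^3}\,d\theta .
\end{equation}
The two expressions agree by an integration by parts. Thus $K$ is symmetric and
positive. Let $v_\Sigma(z)=v(X(z,0))$ and
\begin{equation}\label{g}
g(z)=\int_{-a}^a\int_0^{2\pi}\frac{R(t)\sin^2\theta\,(\zeta(z)-\zeta(t))}{D^3}\,d\theta\,dt .
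\end{equation}

\begin{proposition}\label{prop:red}
One has $v_\Sigma'=-g$. Equation \eqref{ELg} holds for some $\lambda$ if and
only if
\begin{equation}\label{red}
W(z)=\gamma\int_z^aRg\,dt
=\gamma\iint_{t<z<t'}K(t,t')\bigl(\zeta(t')-\zeta(t)\bigr)\,dt\,dt'
\qquad\text{for }|z|\le a .
\end{equation}
\end{proposition}

\begin{proof}
Fix $x=X(z,0)$ and consider the rotation field
$Y(y)=(y_3-\zeta(z),0,-y_1)$. It is divergence free, and
$(Y(x)-Y(y))\cdot(x-y)=0$. Hence
\[
Y(x)\cdot\nabla v(x)=-\int_\Sigma\frac{Y\cdot\nu}{|x-y|}\,d\sigma(y).
\]
At $x$ we have $Y=-r\,(r',0,1)$, so the left side equals $-rv_\Sigma'$. At
$y=X(t,\theta)$ we have
\[
Y\cdot\nu\,d\sigma=r(t)\cos\theta\,(\zeta(t)-\zeta(z))\,dt\,d\theta .
\]
Multiplication by $r(z)$ gives
\[
-R(z)v_\Sigma'(z)=\int_{-a}^aK(z,t)(\zeta(z)-\zeta(t))\,dt=R(z)g(z).
\]
The integrand is antisymmetric in $(z,t)$. This proves the second equality in
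\eqref{red}, and also
\begin{equation}\label{mean}
\int_{-a}^aRg\,dt=0 .
\end{equation}
Now let $h=H+\gamma v_\Sigma$. By \eqref{W} and an integration by parts,
\begin{equation}\label{equiv}
W-\gamma\int_z^aRg\,dt=-Rh-\int_z^aR'h\,dt .
\end{equation}
The right side vanishes if $h$ is constant. Conversely, if it vanishes
identically, then $h\in C^1(-a,a)$ and $Rh'=0$.
\end{proof}

Since $\nabla v$ is the single layer potential of $-\nu$, the usual Schauder
bootstrap applies to \eqref{ELg}. Thus $C^2$ solutions are smooth, and $C^2$
convergence of solutions implies smooth convergence.

\section{Construction of the branch}\label{sec:branch}

In this section $a=1$, and $u\in C[-1,1]$ is the unknown. It determines $R$
through $R''=2(u-1)$ and $R(\pm1)=0$. Write $R=(1-z^2)w$. The map $u\mapsto w$
is affine and continuous from $C[-1,1]$ to the Lipschitz functions. On the open
set $\mathcal U=\{u:\min w>0\}$ we define
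\[
\mathcal G(u)(z)=\frac{\rho^3}{R^2}\int_z^1Rg\,dt,\qquad
F(\gamma,u)=u-\gamma\,\mathcal G(u).
\]
By Proposition~\ref{prop:red}, equation \eqref{ELg} is equivalent to
$F(\gamma,u)=0$. We exhaust $\R\times\mathcal U$ by the closed bounded sets
\[
\mathcal O_m=\{(\gamma,u):\ |\gamma|+\|u\|_\infty\le m,\ w\ge1/m\}.
\]

\begin{proposition}\label{prop:an}
The map $\mathcal G:\mathcal U\to C^{1/2}[-1,1]$ is real analytic. It is bounded
on each set $\{\|u\|_\infty\le m,\ w\ge1/m\}$.
\end{proposition}

The proof is given in the appendix. It follows that $\partial_uF$ is a compact
perturbation of the identity on $C[-1,1]$, and that
$F^{-1}(0)\cap\mathcal O_m$ is compact. The map $\mathcal G$ commutes with the
reflection $z\mapsto-z$. Moreover,
\begin{equation}\label{pos}
u\ge0,\ u\not\equiv0\quad\Longrightarrow\quad
\mathcal G(u)>0\ \text{on }[-1,1].
\end{equation}
In the interior this follows from the double integral in \eqref{red}. At the
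poles we have $\mathcal G(u)(\pm1)=\pm\frac14\rho^2g(\pm1)$, which is positive
by \eqref{g}.

\subsection{The linear problem on the sphere}
Let $K_0$ be the kernel \eqref{K} of the unit ball. Then
$\partial_uF(\gamma,0)=I-\gamma T$, where
\[
Tf(z)=\frac1{(1-z^2)^2}\iint_{t<z<t'}K_0(t,t')\Bigl(\int_t^{t'}f\Bigr)dt\,dt' .
\]
The operator $T$ is symmetric in $L^2((1-z^2)^2dz)$ and has the positivity
property \eqref{pos}. The single layer operator of the unit sphere has the
eigenvalue $4\pi/(2\ell+1)$ on harmonics of degree $\ell$. Applying this to
$x_1$ and $x_1x_3$, we find
\[
\int_{-1}^1K_0(z,t)(z-t)\,dt=\frac{8\pi}{15}z(1-z^2),
\qquad\text{so that}\qquad T1=\frac1{\gamma_0},\quad \gamma_0=\frac{15}{2\pi}.
\]
Note that $\gamma_0|B_1|=10$.

If $f=\gamma_0Tf$, then $\max f-f$ is a nonnegative solution of the same
equation and has a zero, so it vanishes identically. Thus
\begin{equation}\label{ker}
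\ker(I-\gamma_0T)=\operatorname{span}\{1\}\qquad\text{in }C[-1,1].
\end{equation}
By symmetry, $T1$ is not in the range of $I-\gamma_0T$. This is the
Crandall--Rabinowitz transversality condition. Pairing with $1$ also shows that
$f=\gamma Tf$ has a nontrivial solution $f\ge0$ only for $\gamma=\gamma_0$.

In the space of even functions we therefore obtain a unique local branch of
nontrivial solutions, $u=s+o(s)$. By uniqueness it contains the equilibria of
\cite{Frank}. These are the radial graphs $R_t+tP_2(\omega_3)+O(t^2)$, where
$P_2$ is the Legendre polynomial and $R_t=\gamma_0^{1/3}-t/7+O(t^2)$. Their
half-length is $\gamma_0^{1/3}+6t/7+O(t^2)$. Since $\gamma$ is the cube of the
half-length, it is not constant on the local branch.

\subsection{Continuation}
We use the following result. It combines \cite[Theorems 9.1.1 and 9.2.2]{BT},
with the final alternative in the form given in \cite[Theorem 6]{CSV}.

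\smallskip
\emph{Let $F$ be a real analytic map on an open subset of $\R\times\mathcal X$
containing $\R\times\{0\}$, where $\mathcal X$ is a Banach space. Assume that
$F(\gamma,0)=0$, that $\partial_uF$ is Fredholm of index zero, and that the
domain is exhausted by closed bounded sets $\mathcal O_m$ in which the zeros of
$F$ are compact. Assume that a Crandall--Rabinowitz branch with nonconstant
$\gamma$ bifurcates at $(\gamma_0,0)$, and that one half of it lies in a closed
convex cone $\mathcal K$ which contains no line. Assume finally that
$\ker\partial_uF(\gamma,0)\cap\mathcal K=\{0\}$ for $\gamma\ne\gamma_0$, and
that every zero with $u\in\mathcal K\setminus\{0\}$ has $u$ in the interior of
$\mathcal K$. Then this half extends to a continuous curve of zeros
$(\gamma_s,u_s)_{s\ge0}$, with $u_s\in\mathcal K\setminus\{0\}$ for $s>0$. The
curve has a real analytic reparametrization near each $s>0$, and for each $m$
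it lies outside $\mathcal O_m$ for all large $s$.}
\smallskip

We take for $\mathcal X$ the even functions in $C[-1,1]$, and
$\mathcal K=\{u\ge0\}$. All hypotheses were verified above. By \eqref{pos},
$u_s>0$ and $\gamma_s>0$ for $s>0$. We let $\Omega_s$ be the corresponding
spindle, dilated by $\gamma_s^{1/3}$.

\section{The linear problem on a spindle}\label{sec:lin}

In this section $\Omega$ is an even spindle which solves \eqref{ELg}, with
arbitrary $a$ and $\gamma$.

\subsection{Bending modes}

\begin{lemma}\label{lem:bend}
For every Lipschitz function $f$ on $[-a,a]$,
\begin{equation}\label{bend}
\frac1\pi Q(f\nu_1)=\int\frac{R^2}{\rho^3}f'^2\,dz
-\frac\gamma2\iint K(t,t')(f(t')-f(t))^2\,dt\,dt'\ \ge\ 0 .
\end{equation}
Equality holds if and only if $f\in\operatorname{span}\{1,\zeta\}$, that is, if
$f\nu_1$ is generated by a rigid motion.
\end{lemma}

\begin{proof}
Testing the equation for the Jacobi field $\nu_1$ against $f^2\nu_1$ gives the
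usual ground state representation
\[
Q(f\nu_1)=\int_\Sigma\nu_1^2|\nabla f|^2
-\frac\gamma2\iint_{\Sigma\times\Sigma}
\frac{(f(x)-f(y))^2\nu_1(x)\nu_1(y)}{|x-y|}.
\]
Integration in the angles yields the identity in \eqref{bend}. For $t<t'$, the
Cauchy--Schwarz inequality gives
\[
(f(t')-f(t))^2\le(\zeta(t')-\zeta(t))\int_t^{t'}\frac{f'^2}{u}\,dz .
\]
Multiply by $\gamma K(t,t')$ and integrate over $t<t'$. By Fubini's theorem and
\eqref{red}, the right side becomes $\int Wf'^2/u=\int R^2f'^2/\rho^3$.
Equality holds exactly when $f'/u$ is constant. Finally, $\zeta\nu_1$ is the
normal component of the rotation field $(x_3,0,-x_1)$.
\end{proof}

\subsection{Thin portions}

\begin{lemma}\label{lem:thin}
There is a universal constant $c_0>0$ with the following property. Let
$l\in\mathbb N$, and suppose that $\rho\le\ve$ on an interval $J\subset(0,a)$
of length $2\pi l\ve$. If $\gamma\ve^2(M+l\ve)\le c_0$, then $j(\Omega)\ge l$.
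\end{lemma}

\begin{proof}
Let $f=\sin((z-z_0)/2\ve)$ on a subinterval $(z_0,z_0+2\pi\ve)$ of $J$, and
$f=0$ elsewhere. Since $R/\rho\le\rho$ and $|A|^2\ge\rho^{-2}$,
\[
\int_\Sigma\bigl(|\nabla f|^2-|A|^2f^2\bigr)
\le2\pi\int\Bigl(\ve f'^2-\frac{f^2}\ve\Bigr)dz=-\frac{3\pi^2}2 .
\]
To estimate the potential of $f$, we extend the normal to $\Omega$ by
$Z=(x_1,x_2,z-\zeta(z))/\rho(z)$. Then $|Z|\le1$, and the spindle condition
gives
\[
\operatorname{div}Z=\frac3\rho-\frac{Ru}{\rho^3}\le\frac3\rho .
\]
Since $f\ge0$, the divergence theorem shows that, for every $x\in\R^3$,
\[
\int_\Sigma\frac{f\,d\sigma}{|x-y|}
\le\int_\Omega\Bigl(\frac{3f/\rho+|f'|}{|x-y|}+\frac{f}{|x-y|^2}\Bigr)dy
\le C\ve .
\]
In the last step we used that $|x-y|^{-1}$ has integral at most
$2\pi r\le2\pi\rho$ over a disc of radius $r$, and that $|x-y|^{-2}$ has
integral at most $2\pi^2\ve$ over a cylinder of radius $\ve$. Also
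$\int_\Sigma f\le C\ve^2$.

The interval $J$ carries $l$ such functions $f_i$ with nonoverlapping supports.
Put $\varphi_i(z)=f_i(z)-f_i(-z)$. The preceding bounds and \eqref{field} give
\[
Q\Bigl(\sum b_i\varphi_i\Bigr)
\le\bigl(-3\pi^2+C\gamma\ve^2(M+l\ve)\bigr)\sum b_i^2 .
\]
This is negative definite if $c_0$ is small.
\end{proof}

\subsection{Even modes}
The next lemma rests on the reflection positivity of the Coulomb kernel; see
for instance \cite{FL}.

\begin{lemma}\label{lem:refl}
On even, axially symmetric functions, the index plus the nullity of $Q$ is at
most $j(\Omega)+1$.
\end{lemma}

\begin{proof}
Let $\psi\ne0$ be even and axially symmetric, with $\psi=0$ at $z=0$. Then
$\varphi=\psi\operatorname{sign}z$ is odd and belongs to $H^1(\Sigma)$. Let
$\Sigma_\pm=\Sigma\cap\{\pm x_3\ge0\}$. The Fourier transform in
$x'=(x_1,x_2)$ gives
\[
Q(\psi)-Q(\varphi)
=4\gamma\iint_{\Sigma_+\times\Sigma_-}\frac{\psi(x)\psi(y)}{|x-y|}
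=\frac{2\gamma}\pi\int_{\R^2}
\Bigl|\int_{\Sigma_+}\psi\,e^{i\xi\cdot x'-|\xi|x_3}\,d\sigma\Bigr|^2
\frac{d\xi}{|\xi|}.
\]
If this were zero, the potential of $\psi\,d\sigma|_{\Sigma_+}$ would vanish
for $x_3<0$. It would then vanish on the connected set
$\R^3\setminus\Sigma_+$, forcing $\psi=0$. Hence $Q(\varphi)<Q(\psi)$.
Consequently, an even space of dimension $d$ on which $Q\le0$ produces an odd
space of dimension at least $d-1$ on which $Q$ is negative definite.
\end{proof}

\section{Spindles with bounded odd index}\label{sec:comp}

In this section $\Omega$ is an even spindle which solves \eqref{ELg} and
satisfies $j(\Omega)\le k$. Constants may depend on $k$.

\subsection{The length}

\begin{proposition}\label{prop:length}
If $\gamma=1$, then $a\le C$ and $a\le CM$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The width is bounded.} By \eqref{K},
\begin{equation}\label{Klow}
K(t,t')\ge\frac{\pi R(t)R(t')}{((t-t')^2+4M^2)^{3/2}} .
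\end{equation}
Let $I$ be the interval of length $M$ centered at a maximum point of $r$. By
\eqref{ball}, $R\ge\frac34M^2$ on $I$. We apply \eqref{bend} with
$f'=\mathbf 1_I$ and use $R^2/\rho^3\le r$. This gives $cM^5\le M^2$. Hence
$M\le C_0$ for a universal constant $C_0\ge1$.

\smallskip
\textbf{Step 2. A long spindle is thin on average.} Suppose that $a\ge2$. We
use \eqref{bend} with $f=z$ and \eqref{Klow} for $|t-t'|\ge1$, and the bound
$R\le C_0^2$ for $|t-t'|<1$. The result is
\[
\iint\frac{R(t)R(t')}{1+|t-t'|}\,dt\,dt'\le Ca .
\]
For $0<\tau\le2a$, divide $[-a,a]$ into at most $4a/\tau$ intervals of length
at most $\tau$. The Cauchy--Schwarz inequality gives
\[
\iint_{|t-t'|\le\tau}R(t)R(t')\,dt\,dt'\ge\frac\tau{4a}\Bigl(\int R\Bigr)^2 .
\]
Integrating against $(1+\tau)^{-2}d\tau$ and comparing the two bounds, we obtain
\begin{equation}\label{log}
|\Omega|=\pi\int R\le\frac{Ca}{\sqrt{\log a}} .
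\end{equation}

\textbf{Step 3. Use of the index.} Let $l=k+1$, and fix $\ve\in(0,1]$ with
$\ve^2(C_0+l\ve)\le c_0$. By Lemma~\ref{lem:thin}, every subinterval of $(0,a)$
of length $2\pi l\ve$ contains a point where $\rho>\ve$. By \eqref{smallball},
$\Omega$ contains $\lfloor a/((2\pi l+4)\ve)\rfloor$ disjoint balls of radius
$\ve$. Thus $|\Omega|\ge ca-C$, and \eqref{log} yields $a\le C$.

If $M\ge\ve$, the bound $a\le CM$ follows. If $M<\ve$, we apply
Lemma~\ref{lem:thin} with $M$ in place of $\ve$ and obtain $a\le2\pi lM$.
\end{proof}

\subsection{The poles and the necks}
From now on we normalize $a=1$. Proposition~\ref{prop:length} then says that
$\gamma\le C$ and $M\ge c$. By convexity of $R+z^2$ we have
$\Omega\subset B_1$. In particular $\rho\le1$ and $|\zeta|\le1$.

At a maximum of $r$ one has $\rho=M$ and $0<u\le1$, so that $1/M\le H\le2/M$
there. By \eqref{ELg}, the oscillation of $H$ is at most $C\gamma$. Hence
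$|H|\le C$ on $\Sigma$.

At the upper pole $H=2/\rho=-4/R'(1)$. So $R'(1)\le-4\delta$ for some
$\delta=\delta(k)\in(0,\frac12]$. Since $R''>-2$, we conclude that
\begin{equation}\label{pole}
|R'|\ge2\delta\quad\text{and}\quad w\ge\delta
\qquad\text{for }1-\delta\le|z|\le1 .
\end{equation}

\begin{lemma}\label{lem:neck}
For $|z|\le1-\delta$ one has $r(z)\ge c\gamma$.
\end{lemma}

\begin{proof}
Since $D\le2$, we have $K(t,t')\ge\frac\pi8R(t)R(t')$. The identity
$R\zeta=zR+(R^2/4)'$ gives
\[
\iint_{t<z<t'}R(t)R(t')(\zeta(t')-\zeta(t))
=\iint_{t<z<t'}R(t)R(t')(t'-t)-\frac{R(z)^2}4\int_{-1}^1R .
\]
By \eqref{pole}, the two polar zones contribute at least $c$ to the first term
on the right. Hence \eqref{red} gives $W(z)\ge\gamma(c-Cr(z)^4)$. On the other
hand, $W\le2r+CR\le Cr$ by \eqref{W}. Since $\gamma\le C$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:u}
If $w\ge\eta>0$, then $\|u\|_\infty\le C(k,\eta)$ and $\gamma\ge\eta^2/4\pi$.
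\end{lemma}

\begin{proof}
By \eqref{field}, $|g|=|v_\Sigma'|\le C\rho/r\le C/r$. For $z\ge0$, the
equation $u=\gamma\mathcal G(u)$ then gives $u\le C(1-z)^{-1/2}$. Hence
$u\le C/r$ everywhere. In particular, $u\le C$ for $|z|\le1-\delta/2$. By
\eqref{pole}, $r$ is monotone on each polar zone and $u\le C|r'|$ there.
Therefore
\[
|\zeta(z)-\zeta(t)|\le C\bigl(|z-t|+|r(z)-r(t)|\bigr)\le CD
\]
whenever $|z-t|\le\delta/2$. For the remaining pairs the same bound follows
from $|\zeta|\le1$.

Thus $\Lambda:=\sup|\zeta(z)-\zeta(t)|/D\le C$. Since
$R(t)\sin^2\theta\le D^2$, formula \eqref{g} gives $|g|\le4\pi\Lambda$. For
$z\ge0$ we also have $R^{-2}\int_z^1R\le\eta^{-2}$. Hence
\[
\|u\|_\infty\le4\pi\gamma\eta^{-2}\Lambda .
\]
This proves the first claim. The second follows because
$\Lambda\le\|u\|_\infty$ and $u\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compact}}
We normalize $a_n=1$. Suppose first that $w_n\ge\eta>0$ along a subsequence. By
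Lemma~\ref{lem:u}, this subsequence lies in one of the compact sets
$F^{-1}(0)\cap\mathcal O_m$, and $\gamma_n\ge c$. This gives (a).

Suppose now that $\min w_n\to0$. By \eqref{pole} and Lemma~\ref{lem:neck},
$\gamma_n\to0$, so the original volumes tend to zero. We show that (b) holds.

\smallskip
\textbf{Step 1. The limit is a chain.} Since $|R_n'|\le2$, we may assume that
$R_n\to R_\infty$ uniformly. We may also assume that $H_n$ converges uniformly
to a constant $2/\varrho>0$. The bound $|g_n|\le C/r_n$ and \eqref{red} give
$W_n\le C\gamma_n\to0$. By \eqref{W},
\[
u_n=\frac{\rho_n^3W_n}{R_n^2}\to0,\qquad
\frac2{\rho_n}=H_n+\frac{W_n}{R_n}\to\frac2\varrho ,
\]
locally uniformly in $\{R_\infty>0\}$. On each component of this set the
convergence is therefore in $C^2_{\rm loc}$, and $R_\infty$ is the profile of a
full ball of radius $\varrho$.

Suppose that $R_\infty$ vanished on an interval. By \eqref{smallball},
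$\rho_n\to0$ uniformly on a smaller interval. There
$u_n=\rho_n^2(2-H_n\rho_n)/R_n\ge\frac32$ for large $n$. This means
$R_n''\ge1$, which is incompatible with $R_n\to0$. Hence the limit is an
$N$-chain. If $N=1$, then \eqref{pole} and uniform convergence would bound
$w_n$ from below. So $N\ge2$.

\smallskip
\textbf{Step 2. Each ball and each neck is unstable.} Write
$Q_0(\varphi)=\int_\Sigma(|\nabla\varphi|^2-|A|^2\varphi^2)$. This form is
invariant under dilations.

On a round sphere, $Q_0$ is negative on the constant function cut off
logarithmically near the two poles. By Step 1, for large $n$ the same function
of $z$ satisfies $Q_0\le-c$ on $\Sigma_n$.

Near each contact point, $r_n$ has a critical point $z_n$ with
$\ve_n=r_n(z_n)\to0$. The function $y(t)=r_n(z_n+\ve_nt)/\ve_n$ solves
\[
y''=\frac{1+y'^2}y-\ve_nH_n(1+y'^2)^{3/2},\qquad y(0)=1,\quad y'(0)=0 .
\]
Hence it converges to $\cosh t$ in $C^2_{\rm loc}(\R)$. On the catenoid,
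\[
Q_0(f)=2\pi\int\Bigl(f'^2-\frac{2f^2}{\cosh^2t}\Bigr)dt,
\]
which is negative for a sufficiently wide cutoff function $f$. Thus
$f((z-z_n)/\ve_n)$ satisfies $Q_0\le-c$ on $\Sigma_n$, and its support shrinks
to the contact point.

\smallskip
\textbf{Step 3. Counting.} The half-space $\{x_3>0\}$ contains
$\lfloor N/2\rfloor$ balls and $\lfloor(N-1)/2\rfloor$ contact points of the
chain. Step 2 and odd reflection therefore give $N-1$ odd functions, whose
supports are disjoint for large $n$. Each of them lives on pieces of $\Sigma_n$
which converge in $C^2$, either directly or after magnification. So their
Coulomb terms in $Q$ are $O(\gamma_n)$. The same holds for the cross terms, by
the Cauchy--Schwarz inequality for the Coulomb form. Hence
$N-1\le j(\Omega_n)\le k$. \qed

\section{The loss of stability and the asymmetric solutions}\label{sec:BG}

The curve of Section~\ref{sec:branch} eventually leaves every $\mathcal O_m$.
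The proof just given therefore shows:
\begin{equation}\label{end}
\text{if $s_n\to\infty$ and $j(\Omega_{s_n})\le k$, then a subsequence
satisfies Theorem~\ref{thm:compact}(b).}
\end{equation}

\subsection{The transition point}
We call $s$ \emph{degenerate} if $\Omega_s$ has an odd, axially symmetric
Jacobi field which is not a multiple of $\nu_3$.

\begin{lemma}\label{lem:disc}
The degenerate values of $s$ have no accumulation point in $[0,\infty)$.
\end{lemma}

\begin{proof}
Normalize $a=1$, and let $\varphi$ be such a Jacobi field. It is a smooth
function of $z\in[-1,1]$. After subtracting a multiple of $\nu_3$, we may
assume that $\varphi(\pm1)=0$. The profiles $R+2t\rho\varphi$ have normal
velocity $\varphi$ at $t=0$. Since $\varphi$ is a Jacobi field and $H+\gamma v$
is constant on $\Sigma$, the derivative of $H+\gamma v_\Sigma$ at $t=0$ is zero.
By \eqref{equiv}, the nonzero odd function $(\rho\varphi)''$ lies in the kernel
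of $\partial_uF(\gamma_s,u_s)$.

On the odd functions in $C[-1,1]$, this operator is a compact perturbation of
the identity. By \eqref{ker} it is invertible for small $s\ge0$. Near each
$s>0$ it depends analytically on a local parameter. The analytic Fredholm
theorem and the connectedness of $(0,\infty)$ show that it fails to be
invertible only on a set without accumulation points.
\end{proof}

Regarded as a form on functions of $z$, $Q$ depends continuously on
$(\gamma,u)$. So do its eigenvalues. Since $\nu_3$ always belongs to the
kernel, $j(\Omega_s)$ is constant near every nondegenerate $s$. The set where
$j(\Omega_s)\ge1$ is open.

At $s=0$, the eigenvalue of $Q$ on spherical harmonics of degree $\ell$ is
\[
(\ell-1)\Bigl(\ell+2-\frac{20}{2\ell+1}\Bigr),
\]
which is positive for $\ell\ge3$. Hence $j(\Omega_s)=0$ for small $s$. On the
other hand, alternative (b) is impossible when $k=0$. By \eqref{end},
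$j(\Omega_s)\ge1$ for all large $s$. Therefore
\[
s_*=\inf\{s:\ j(\Omega_s)\ge1\}
\]
is positive and finite. It is degenerate, and $j(\Omega_{s_*})=0$. By
Lemma~\ref{lem:disc}, $j(\Omega_s)$ is constant on some interval
$(s_*,s_*+\eta)$, and this constant is at least one. This proves part (1) of
Theorem~\ref{thm:main}. Part (2) follows from Lemmas~\ref{lem:refl}
and~\ref{lem:bend}.

\subsection{The secondary bifurcation}
We return to $\gamma=1$ and write $\Omega_*=\Omega_{s_*}$. All functions in
this subsection are axially symmetric. By Lemma~\ref{lem:refl}, the even kernel
of $Q$ has dimension at most one. If it is nontrivial, the same lemma shows
that $Q\ge0$ on even functions, and hence on all functions. This proves the
last assertion of (3).

Assume that no nonzero even Jacobi field has mean zero. Set $\kappa=0$ if the
even kernel is trivial, and $\kappa=1$ otherwise. Then
$Q(\varphi)+\kappa(\int\varphi)^2$ is nondegenerate on even functions. Indeed,
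if $\kappa=1$, pairing an element $\varphi$ of its kernel with the even Jacobi
field gives $\int\varphi=0$. So $\varphi$ is a Jacobi field of mean zero, and
$\varphi=0$.

For small $h\in C^{2,\alpha}(\partial\Omega_*)$, let $\Omega^h$ be the domain
bounded by the normal graph of $h$, and put
\[
\mathcal J_\tau(h)=\mathcal E(\Omega^h)+\frac\kappa2|\Omega^h|^2-\tau|\Omega^h| .
\]
The critical points of $\mathcal J_\tau$ are the equilibria with
$\lambda+\kappa V=\tau$. Let $\tau(s)$ be the value of $\lambda+\kappa V$ for
$\Omega_s$. By the implicit function theorem, for $\tau$ near $\tau(s_*)$ there
is a unique small even critical point $h_\tau$. In particular,
$\Omega_s=\Omega^{h_{\tau(s)}}$ for $s$ near $s_*$.

We remove the vertical translations by imposing $\int h\nu_3=0$. By
translation invariance, small critical points under this constraint are
unconstrained critical points. Let $\mathcal Z$ be the space of odd Jacobi
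fields of $\Omega_*$ which are orthogonal to $\nu_3$. A Lyapunov--Schmidt
reduction gives a smooth family of functions $f_\tau$ near $0\in\mathcal Z$,
whose critical points correspond to those of $\mathcal J_\tau$. The origin
corresponds to $h_\tau$.

At an even equilibrium, the even and odd parts of the Hessian of
$\mathcal J_\tau$ decouple. The odd part is positive on the complement of
$\mathcal Z$ within the constraint. Hence $D^2f_{\tau(s)}(0)$ has index
$j(\Omega_s)$, and it is invertible when $s$ is nondegenerate. For
$s_-<s_*<s_+$ close to $s_*$, the Hessians at $\tau(s_-)$ and $\tau(s_+)$ are
thus invertible and have different indices.

We now use the bifurcation theorem for gradient maps \cite[Chapter 8]{MW}: if
$\nabla f_\tau(0)=0$ on a compact interval of parameters, and the Hessians at
its endpoints are invertible with different indices, then nonzero critical
points accumulate at $(\tau,0)$ for some $\tau$ in the interval. Letting
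$s_\pm\to s_*$, we obtain critical points $h_n\ne h_{\tau_n}$ of
$\mathcal J_{\tau_n}$ with $h_n\to0$ and $\tau_n\to\tau(s_*)$.

Suppose that $\Omega^{h_n}$ were symmetric about a plane $x_3=t_n$. Then
$t_n\to0$, and by uniqueness $\Omega^{h_n}-t_ne_3=\Omega^{h_{\tau_n}}$. The
constraint would force $t_n=0$ and $h_n=h_{\tau_n}$, a contradiction. This
proves (3).

\subsection{Completion of the proof}
The first assertion of (4) follows by applying \eqref{end} to every
subsequence.

Assume that $j(\Omega_s)\le1$ for all large $s$, and normalize $a=1$. By
\eqref{end}, $\gamma_s\to0$ and the sets converge to the union of two balls
$B_\pm$ of radius $\frac12$, centered at $\pm\frac12e_3$. Since $r'(0)=0$ and
$r(0)\to0$, Step 2 in the proof of Theorem~\ref{thm:compact} shows that the
neck at $z=0$ converges to the catenoid after magnification.

By \eqref{W}, $W(0)=(2+o(1))\,r(0)$. By \eqref{red}, dominated convergence and
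Newton's theorem,
\[
\frac{W(0)}\gamma=R(0)v_\Sigma(0)+\int_0^1R'v_\Sigma\,dz
\ \longrightarrow\ -\frac1\pi\int_{B_+}\partial_3v_\infty
=\frac{|B_+||B_-|}\pi=\frac\pi{36},
\]
where $v_\infty$ is the potential of $B_+\cup B_-$. Since
$V=(\pi/3+o(1))\gamma$, the ratio of the radius of the neck to that of the
lobes is $2r(0)=(1+o(1))V/12$. The proof of Theorem~\ref{thm:main} is complete.
\qed

\section{Appendix: Proof of Proposition \ref{prop:an}}

Let $u_0$ be real, with $\|u_0\|_\infty\le m$ and $w_0\ge1/m$. We consider
complex valued $u$ in a ball around $u_0$ whose radius is small in terms of
$m$. All constants below depend only on $m$.

The functions $w^{\pm1}$, $\sqrt w$, $\zeta$ and $\rho^3$ are bounded
holomorphic functions of $u$ with values in the Lipschitz functions on
$[-1,1]$. For $\rho^3$ we use that $\rho(\pm1)=w(\pm1)$, so that
$\rho_0\ge c$ on $[-1,1]$. On the unit sphere $S^2$ define
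\[
\Psi(\omega)=\bigl(\sqrt{w(\omega_3)}\,\omega_1,\ \sqrt{w(\omega_3)}\,\omega_2,\ \omega_3\bigr),
\qquad \omega^z=(\sqrt{1-z^2},0,z).
\]
With $Y=\Psi(\omega)-\Psi(\omega^z)$, formula \eqref{g} reads
\[
g(z)=\int_{S^2}\frac{Y_2^2\,(\zeta(z)-\zeta(\omega_3))}{(Y\cdot Y)^{3/2}}\,d\omega .
\]
For $u=u_0$ the map $\Psi$ is bi-Lipschitz. Hence, on a sufficiently small
ball,
\[
\operatorname{Re}(Y\cdot Y)\ge c|\omega-\omega^z|^2,\qquad
|Y|+|\zeta(z)-\zeta(\omega_3)|\le C|\omega-\omega^z| .
\]
The integrand is therefore uniformly bounded and holomorphic in $u$.

Let $d=|\omega^z-\omega^{z'}|$. Replacing $z$ by $z'$ changes the integrand by
at most $Cd/|\omega-\omega^z|$. This follows from boundedness if
$|\omega-\omega^z|\le Cd$, and from the mean value theorem otherwise. Thus
\[
|g(z)-g(z')|\le Cd\le C|z-z'|^{1/2},
\]
and $g$ is bounded in $C^{1/2}[-1,1]$.

For $z\ge0$, the substitution $t=1-\sigma(1-z)$ gives
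\[
\mathcal G(u)(z)=\frac{\rho(z)^3}{(1+z)^2w(z)^2}
\int_0^1\sigma\,(1+t)\,w(t)\,g(t)\,d\sigma .
\]
By \eqref{mean}, a similar formula holds for $z\le0$. Hence $\mathcal G(u)$ is
bounded in $C^{1/2}[-1,1]$, and it is holomorphic in $u$ for each fixed $z$. By
the Cauchy integral formula, $\mathcal G$ is holomorphic with values in
$C^{1/2}[-1,1]$. \qed

\end{document}
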